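\documentclass{amsart}
\usepackage{amssymb,enumitem}
\setlist[enumerate,1]{label=\textnormal{(\alph*)}}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[equation]{Problem}
\newtheorem{pa}[equation]{}
\newcommand{\bG}{\mathbf{G}}\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}\newcommand{\bU}{\mathbf{U}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cW}{\mathcal{W}}
\newcommand{\fB}{\mathfrak{B}}\newcommand{\fS}{\mathfrak{S}}
\newcommand{\uni}{\mathrm{uni}}\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}\newcommand{\simc}{\mathrm{sc}}
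\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Av}{Av}

\title[Unipotent Supports and Vanishing of Characters]{Unipotent Supports and the Vanishing of Characters of Finite Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\chi$ be an irreducible character of a connected reductive group over a finite field $\mathbb{F}_q$ of characteristic $p$, with unipotent support $\cO_\chi$. We show that $\chi$ vanishes on all elements whose unipotent part lies outside $\overline{\cO_\chi}$ if and only if the $p$-part of $\chi(1)$ is $q^{\dim\fB_u}$, where $\fB_u$ is the Springer fibre of $u\in\cO_\chi$. There is no assumption on $p$, on $q$, or on the centre. The condition always holds in good characteristic, which proves a conjecture of Taylor. Along the way we prove the weak form of Lusztig's conjecture on character sheaves for groups with an arbitrary centre.
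\end{abstract}
\maketitle

\section{Introduction}

\begin{pa}
Let $\bG$ be a connected reductive group over $k=\overline{\mathbb{F}}_p$ with a Steinberg endomorphism $F$. By work of Lusztig, Geck, and Geck--Malle \cite{Lus92,Gec96,GM00}, each $\chi\in\Irr(\bG^F)$ has a \emph{unipotent support} $\cO_\chi$: the unique unipotent class of largest dimension on which $\chi$ has a non-zero weighted average. Write $g_\uni$ for the unipotent part of $g$. We say that a class function, or a complex of sheaves on $\bG$, is \emph{bounded by} a unipotent class $\cO$ if it vanishes at every $g$ with $g_\uni\notin\overline{\cO}$.
\end{pa}

\begin{prob}\label{prob}
Which irreducible characters $\chi$ are bounded by $\cO_\chi$?
\end{prob}

\begin{pa}
When $p$ and $q$ are large they all are, by results of Lusztig \cite{Lus92} and Achar--Aubert \cite{AA07}. Taylor \cite[Theorem 1.26]{Tay19} proved the same when $p$ is good and $Z(\bG)$ is connected, and conjectured in \cite[1.28]{Tay19} that the assumption on the centre is unnecessary. In bad characteristic there are counterexamples \cite[\S1]{Gec96}. Our main result solves Problem~\ref{prob} in every characteristic. We write $n_p$ for the $p$-part of an integer $n$, and $\fB_u$ for the variety of Borel subgroups containing $u$.
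\end{pa}

\begin{thm}\label{thm:main}
Let $\bG$ be any connected reductive group and let $F$ be the Frobenius endomorphism of an $\mathbb{F}_q$-structure on $\bG$. For $\chi\in\Irr(\bG^F)$ the following are equivalent:
\begin{enumerate}
\item if $g\in\bG^F$ and $\chi(g)\neq0$ then $g_\uni\in\overline{\cO_\chi}$,
\item if $v\in\bG^F$ is unipotent and $\chi(v)\neq0$ then $v\in\overline{\cO_\chi}$,
\item $\chi(1)_p=q^{\dim\fB_u}$ for $u\in\cO_\chi$.
\end{enumerate}
\end{thm}

\begin{pa}
Condition (c) says that $p$ does not divide the denominator of the degree polynomial of $\chi$. When $\cO_\chi=\{1\}$ the equivalence is the Brauer--Nesbitt characterisation of characters of defect zero. Condition (c) fails for some unipotent character if $p$ is bad, and it holds for every character if $p$ is good. We obtain Taylor's conjecture in the generality in which it was stated. The Suzuki and Ree groups, which only exist in bad characteristic, are not treated in this paper.
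\end{pa}

\begin{cor}\label{cor:conj}
Assume $p$ is good for $\bG$ and $F$ is any Steinberg endomorphism. Then every $\chi\in\Irr(\bG^F)$ is bounded by $\cO_\chi$. Consequently $\cO_\chi$ is the only unipotent class that bounds $\chi$ and on which $\chi$ is not identically zero.
\end{cor}

\subsection*{Characters and Character Sheaves}

\begin{pa}
The argument in \cite{Tay19} relies, through \cite{Tay16}, on the comparison in \cite{Lus90} between Deligne--Lusztig induction and induction of character sheaves. For disconnected centres and small $q$ that comparison is still open, see \cite{Gec26}. We use the following result in its place. Irreducible characters and character sheaves are both divided into families, indexed by two-sided cells $c$; the definitions are recalled in Section~\ref{sec:fam}.
\end{pa}

\begin{thm}\label{thm:span}
Let $F$ be a Frobenius endomorphism of any connected reductive group $\bG$. The irreducible characters of $\bG^F$ in a family $c$ span the same space as the characteristic functions of the $F$-stable character sheaves in $c$.
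\end{thm}

\begin{pa}
This is the block-diagonality statement that Taylor--Tiep \cite{TT20} call the weak Lusztig conjecture and assume in their work on character bounds. It is due to Shoji \cite{Sho95} when $Z(\bG)$ is connected, and to Bonnaf\'e and Waldspurger for $\mathrm{SL}_n$ and $\mathrm{Sp}_{2n}$ with $q$ large, see \cite[\S1]{TT20}. We deduce it from Shoji's theorem by observing that cells define ideals in the convolution algebra of class functions. The relevant property of convolution comes from Lusztig's work on categorical centres \cite{Lus16}. Boyarchenko \cite{Boy13} proved a similar block decomposition for unipotent groups.
\end{pa}

\subsection*{Outline of the Paper}

\begin{pa}
Section~\ref{sec:fam} collects known results. In Section~\ref{sec:conv} we prove Theorem~\ref{thm:span} and an integrality property of the change of basis matrix. In Section~\ref{sec:spec} we bound character sheaves by specialising from characteristic zero. Section~\ref{sec:red} reduces to simple groups and proves Corollary~\ref{cor:conj}. The last two sections treat bad primes, proving (c)$\Rightarrow$(a) and (b)$\Rightarrow$(c) respectively. Only these two sections use case-by-case arguments.
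\end{pa}

\section{Families}\label{sec:fam}

\noindent\emph{Except in Section~\ref{sec:red}, $F$ is the Frobenius endomorphism of an $\mathbb{F}_q$-structure. We identify $\overline{\mathbb{Q}}_\ell$ with $\mathbb{C}$. The composition factors of a complex are those of its perverse cohomology sheaves.}

\begin{pa}\label{pa:sheaves}
The results of \cite{Lus85} hold in all characteristics by \cite{Lus12}. Fix a maximal torus and Borel subgroup $\bT\leqslant\bB$, with Weyl group $W$ and $N$ positive roots. Let $\lambda$ be a rank one local system on $\bT$ of finite order prime to $p$. Let $W'_\lambda$ be its stabiliser and $W_\lambda\leqslant W'_\lambda$ the usual reflection subgroup. For $w\in W'_\lambda$ we have Lusztig's complexes $K_w^\lambda$ and $\bar K_w^\lambda$, and for $E\in\Irr(W'_\lambda)$ we put
\[
R_E=|W'_\lambda|^{-1}\sum_{w}\operatorname{tr}(w^{-1},E)[K_w^\lambda].
\]
If $c$ is a two-sided cell of $W'_\lambda$, the family $\widehat\bG_c$ consists of the character sheaves occurring in some $R_E$ with $E$ in $c$. The families, indexed by the pairs $(\lambda,c)$ up to $W$-conjugacy, partition the character sheaves. By \cite[\S\S12--16]{Lus85}:
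\begin{enumerate}
\item each $A\in\widehat\bG_c$ is, up to shift, a direct summand of $\bar K_w^\lambda$ for some $w\in c$,
\item if $A\in\widehat\bG_c$ is a composition factor of $\bar K_y^\lambda$ then $c\preceq y$ in the two-sided Kazhdan--Lusztig order.
\end{enumerate}
The suitably normalised characteristic functions $\cX_A$ of the $F$-stable character sheaves form an orthonormal basis of the class functions on $\bG^F$ \cite[\S25]{Lus85}. Let $V_c$ be the span of those with $A\in\widehat\bG_c$.
\end{pa}

\begin{pa}\label{pa:chars}
Let $\bG\to\widetilde\bG$ be a regular embedding. Each family $\tilde c$ of $\widetilde\bG$ lies over a family $c$ of $\bG$, and its sheaves restrict to shifted direct sums of members of $\widehat\bG_c$ \cite[\S17]{Lus85}. The family $c$ of $\Irr(\bG^F)$ consists of the constituents of the restrictions of the characters of $\widetilde\bG^F$ in the families \cite{Lus84a} over $c$.

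Let $\phi$ be a special character of $W_\lambda$ belonging to $c$, and let $a_c$ be its $a$-invariant. Let $\cO_c$ be the class attached to $j_{W_\lambda}^W(\phi)$ by the Springer correspondence. For $\chi$ in the family $c$ and $u\in\cO_c$ we have, by \cite[\S3]{GM00} and \cite[4.26]{Lus84a},
\[
\cO_\chi=\cO_c,\qquad \dim\fB_u=a_c,\qquad \chi(1)_p=q^{a_c}/(n_\chi)_p.
\]
Here $n_\chi$ is the denominator of the degree polynomial of a character of $\widetilde\bG^F$ above $\chi$, and its prime divisors are bad. Thus (c) of Theorem~\ref{thm:main} means $p\nmid n_\chi$. This description also shows that unipotent supports are compatible with direct products and with pulling back to the simply connected cover of $\bG_\der$. For $A\in\widehat\bG_c$ we write $\cO_A=\cO_c$ and $a(A)=a_c$.
\end{pa}

\begin{pa}\label{pa:shoji}
If $Z(\bG)$ is connected, Shoji's theorem says that the $\cX_A$ are scalar multiples of the almost characters with the same labels. See \cite{Sho95}, and \cite[Theorem 2.7]{Gec19} with the remarks following it for bad $p$. In particular Theorem~\ref{thm:span} holds in this case.

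We need the explicit form when, in addition, $\bG_\ad$ is simple and $p$ is bad. Then $W_\lambda$ has at most one irreducible factor not of type $A$. An $F$-stable family has a finite group $\Gamma$, which is an elementary abelian $2$-group or one of $\fS_3,\fS_4,\fS_5$, and all its sheaves are $F$-stable. Both its characters and its sheaves are labelled by the conjugacy classes of pairs $(x,\sigma)$ with $x\in\Gamma$ and $\sigma\in\Irr(C_\Gamma(x))$. If $\chi$ has label $(x,\sigma)$ and $A$ has label $(y,\tau)$, then $n_\chi=|C_\Gamma(x)|/\sigma(1)$ and $\langle\chi,\cX_A\rangle$ has the same absolute value as
\begin{equation}\label{eq:fourier}
\{(x,\sigma),(y,\tau)\}=\frac{1}{|C_\Gamma(x)||C_\Gamma(y)|}\sum_{\substack{g\in\Gamma\\ [x,gyg^{-1}]=1}}\sigma(gyg^{-1})\overline{\tau(g^{-1}xg)}.
\end{equation}
\end{pa}

\begin{pa}\label{pa:cusp}
Every character sheaf $A$ is a summand of $\ind_\bL^\bG(A_0)$ for a cuspidal character sheaf $A_0$ on a Levi subgroup $\bL$. The support of $A_0$ is the closure of $Z^\circ(\bL)C$, where $C$ is the class of an element with Jordan decomposition $su$ and $s$ is isolated in $\bL$ \cite[\S\S3--4]{Lus85}. We call $(\bL,A_0)$, or $(\bL,su)$, the \emph{cuspidal datum} of $A$.

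By equivariance, each $g\in\bG$ acts on the stalk $A_g$. These actions form an automorphism of $A$, hence a scalar $\theta_A$. Up to inversion it is the eigenvalue of Shintani twisting in \cite[I, \S3]{Sho95}, and $\theta_A=\theta_{A_0}$.
\end{pa}

\section{Convolution}\label{sec:conv}

\begin{pa}
For complexes on $\bG$ put $A*A'=m_!(A\boxtimes A')$, where $m$ is the multiplication map. On characteristic functions this is the product $(f*f')(g)=\sum_{xy=g}f(x)f'(y)$. For the next lemma compare \cite{Lus16}.
\end{pa}

\begin{lem}\label{lem:ideal}
If $A\in\widehat\bG_c$ and $A'$ is any character sheaf, then every composition factor of $A'*A$ lies in a family $c'\preceq c$.
\end{lem}

\begin{proof}
We ignore shifts. Let $\mathcal{H}$ be the derived category of complexes on $\bG$ that are equivariant, with monodromy $\lambda$, for left and right multiplication by $\bB$. Its simple perverse objects are the complexes $\IC_y$, $y\in W'_\lambda$, on the closures of the Bruhat cells. Convolution over $\bB$, written $\star$, has unit $\IC_1$. The composition factors of $K\star\IC_w$ are of the form $\IC_y$ with $y\preceq w$.

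We have $\bar K_w^\lambda=\Av(\IC_w)$, where $\Av$ averages over $\bG/\bB$ for the conjugation action. As $A'$ is conjugation equivariant, $A'*K\cong K*A'$, so $A'*-$ preserves $\mathcal{H}$. A change of variables gives
\begin{equation}\label{eq:proj}
A'*\bar K_w^\lambda\cong\Av(A'*\IC_w)\cong\Av\bigl((A'*\IC_1)\star\IC_w\bigr).
\end{equation}
Now choose $w\in c$ as in \ref{pa:sheaves}(a) and apply \ref{pa:sheaves}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:span}]
The functions $\cX_{A'}$ span all class functions. So, by Lemma~\ref{lem:ideal}, both $\bigoplus_{c'\preceq c}V_{c'}$ and $\bigoplus_{c'\prec c}V_{c'}$ are ideals for convolution. The primitive idempotents of the convolution algebra are multiples of the irreducible characters, so every ideal is spanned by irreducible characters. The space $V_c$ is the orthogonal complement of the second ideal in the first. Hence it too is spanned by irreducible characters.

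Let $\chi$ be in the family $c$ and let $\tilde\chi\in\Irr(\widetilde\bG^F)$ lie above it. By \ref{pa:shoji} we have $\tilde\chi\in V_{\tilde c}$, so by \ref{pa:chars} its restriction to $\bG^F$ lies in $V_c$. Therefore all constituents of this restriction lie in $V_c$, and in particular $\chi\in V_c$. As this holds for every $\chi$ and the $V_c$ are mutually orthogonal, the theorem follows.
\end{proof}

\begin{pa}
The next result will only be needed for the simply connected groups of type $E_6$ with $p=2$ and of type $E_7$ with $p=3$.
\end{pa}

\begin{prop}\label{prop:int}
Let $\chi\in\Irr(\bG^F)$ satisfy $p\nmid n_\chi$ and let $A$ be an $F$-stable character sheaf. Then $|\langle\cX_A,\chi\rangle|^2$ is an algebraic number that is integral at all primes above $p$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:span} we may assume that $\chi$ and $A$ are in the same family $c$. Put $a=a_c$.

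\emph{Step 1: Frobenius eigenvalues.} For this step we replace $F$ by a sufficiently divisible power. By \cite[13.10]{Lus85}, the eigenvalues of $F$ on the multiplicity spaces of a character sheaf $A_1$ in the complexes $\bar K_w^\lambda$ are powers of $q^{1/2}$ times a scalar of modulus $1$. Up to roots of unity this scalar depends only on $A_1$. We rescale the Weil structures, including those for the original $F$, so that these scalars are roots of unity. This affects neither orthonormality nor the claim.

Call a complex \emph{Tate} if all eigenvalues on its multiplicity spaces are powers of $q^{1/2}$ times roots of unity. For objects of $\mathcal{H}$ this refers to the standard Weil structures on the $\IC_y$. The complexes $\bar K_y^\lambda$ are now Tate. Stratifying $\bG/\bB$ by Bruhat cells filters $\bar K_y^\lambda*\IC_1$ by shifts and Tate twists of the complexes $\Delta_x\star\IC_y\star\Delta_{x^{-1}}$. Here $x\in W'_\lambda$ and $\Delta_x$ is the standard object of $\mathcal{H}$. The $\Delta_x$ are Tate and $\star$ preserves this property, see \cite[\S\S6, 12]{Lus85} and \cite{Lus16}. By \eqref{eq:proj}, $\bar K_y^\lambda*\bar K_w^\lambda$ is Tate. Passing to summands, $A_1*A_2$ is Tate for all $A_1,A_2\in\widehat\bG_c$.

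\emph{Step 2: structure constants.} Return to the original $F$ and let $A_1,\dots,A_t$ be the $F$-stable members of $\widehat\bG_c$. By Step 1 there is an integer $M\geqslant1$ with the following property. For all $m\equiv1\pmod M$ the $A_i$ are exactly the $F^m$-stable members, and on $\bG^{F^m}$ we have
\[
\langle\cX_{A_i}*\cX_{A_j},\cX_{A_l}\rangle=P_{ijl}(q^{m/2}),
\]
where the $P_{ijl}(v)$ are fixed Laurent polynomials with cyclotomic integer coefficients.

By Theorem~\ref{thm:span}, convolution with $\cX_{A_i}$ is diagonal in the orthonormal basis of $V_c$ given by the characters $\psi$ in the family. Its eigenvalues are $\langle\cX_{A_i},\psi\rangle|\bG^{F^m}|/\psi(1)$. Summing the squares of the Hilbert--Schmidt norms over $i$ gives
\[
\sum_{i,j,l}|P_{ijl}(q^{m/2})|^2=\sum_\psi\bigl(|\bG^{F^m}|/\psi(1)\bigr)^2.
\]
Each $|\bG^{F^m}|/\psi(1)$ is the value at $v=q^{m/2}$ of one of finitely many polynomials, all divisible by $v^{2(N-a)}$ \cite[\S2.3]{GM20}. The same collection of polynomials occurs for infinitely many $m$. Hence $\sum P_{ijl}\overline{P}_{ijl}$ is a polynomial divisible by $v^{4(N-a)}$. The terms of lowest degree in this sum are positive, so they cannot cancel. Thus each $v^{-2(N-a)}P_{ijl}$ is a polynomial.

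Taking $m=1$, the matrix of $q^{a-N}\cX_A*-$ on $V_c$ has algebraic integer entries. So its eigenvalue $q^{a-N}|\bG^F|\chi(1)^{-1}\langle\cX_A,\chi\rangle$ is an algebraic integer, as is the complex conjugate. Since $\chi(1)_p=q^a$, the factor in front of $\langle\cX_A,\chi\rangle$ is an integer prime to $p$.
\end{proof}

\section{Specialisation from Characteristic Zero}\label{sec:spec}

\begin{pa}
Let $K$ be an algebraic closure of the fraction field of the Witt vectors of $k$, and let $R\subset K$ be its valuation ring. Let $\bG_R$ be the split reductive group over $R$ with special fibre $\bG$, and $\bG_K$ its generic fibre. Each pair $(\lambda,c)$ also defines a family of character sheaves on $\bG_K$ and a unipotent class $\cO_{c,K}$.

Let $\Psi$ be the nearby cycles functor from complexes on $\bG_K$ to complexes on $\bG$. It preserves perversity and commutes with proper direct image and smooth inverse image \cite{Del73,Ill94}. In particular it respects equivariance, the scalar $\theta$, and the action of central elements of order prime to $p$.

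We call a character sheaf on $\bG_K$ with cuspidal datum $(\bL,su)$ \emph{tame} if the image of $s$ in $\bL_\ad$ has order prime to $p$. Only primes that are bad for $\bL$ divide the order of an isolated element of $\bL_\ad$. So the sheaf is tame whenever $p$ is good for $\bL$.
\end{pa}

\begin{lem}\label{lem:char0}
A character sheaf on $\bG_K$ in the family $c$ vanishes at every $g$ whose semisimple part has finite order and whose unipotent part is not in $\overline{\cO_{c,K}}$.
\end{lem}

\begin{proof}
By spreading out \cite[\S6]{BBD82}, it suffices to show that in all large characteristics every $A\in\widehat\bG_c$ is bounded by $\cO_c$. For large $p$ and $q$ every irreducible character is bounded by its unipotent support, whatever the centre. This is the combination of \cite[9.2, 9.10]{Lus92} and \cite[Th\'eor\`eme 9.1]{AA07}; see \cite[1.28 and \S9]{Tay19}.

Let $g_\uni\notin\overline{\cO_c}$, and choose $F$ fixing $A$ and $g$ with $q$ large. By Theorem~\ref{thm:span}, the alternating trace of every power of $F$ on $A_g$ is zero. The cohomology of $A_g$ lies in degrees of a single parity \cite[\S24]{Lus85}, so $A_g=0$.
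\end{proof}

\begin{lem}\label{lem:lift}
Every $A\in\widehat\bG_c$ is a direct summand of $\Psi(A_K)$ for some character sheaf $A_K$ on $\bG_K$ in the family $c$.
\end{lem}

We call any such $A_K$ a \emph{lift} of $A$.

\begin{proof}
Consider the complexes $K_w^\lambda$ and the complexes $\bar K_{\mathbf s}^\lambda$ attached in \cite[\S2]{Lus85} to sequences of simple reflections. Each is a proper direct image from a smooth Bott--Samelson scheme over $R$. The sheaf upstairs is the extension by zero of a tamely ramified local system on the complement of a relative normal crossings divisor. By \cite[2.1.11]{Del73}, $\Psi$ takes each of these complexes to its namesake on $\bG$. In particular $\Psi(R_E)=R_E$.

Choose $E$ in $c$ such that $A$ occurs in $R_E$. Then $A$ is a composition factor of $\Psi(A_K)$ for some $A_K$ occurring in $R_E$, and this $A_K$ is in the family $c$. A shift of $A_K$ is a summand of some $\bar K_{\mathbf s}^\lambda$. So a shift of $\Psi(A_K)$ is a summand of the semisimple complex $\bar K_{\mathbf s}^\lambda$ on $\bG$. Hence $\Psi(A_K)$ is semisimple.
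\end{proof}

\begin{lem}\label{lem:basechange}
Let $A_K$ be a tame sheaf in the family $c$ and let $t\in\bT(R)$ have finite order prime to $p$. Let $\Phi\subseteq\bG_R$ be the fibre of the Steinberg map $\bG_R\to\bT_R/W$ through $t$. Then the natural map $\Psi(A_K)|_{\Phi_k}\to\Psi(A_K|_{\Phi_K})$ is an isomorphism.
\end{lem}

\begin{proof}
Let $(\bL,A_0)$ be the cuspidal datum, with $s\in\bT\cap\bL_\der$. Then $s$ has finite order and, by tameness, its $p$-part lies in $Z(\bL)=Z^\circ(\bL)Z(\bG_K)$. Translation by a central element of $p$-power order is the identity on the special fibre, so it does not change $\Psi(A_K)$. It also preserves the series of $A_K$ and the class of each $K_w^\lambda$, hence the family. \emph{Here and below we replace a tame sheaf by such a translate}, chosen so that $s$ can be taken of order prime to $p$. The lemma is asserted for this normalised translate.

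As the map is natural, it is enough to treat $\ind_\bL^\bG(A_0)$. Let $C$ be the class of $su$ and $\overline C$ its closure over $R$. The sheaf $A_0$ is a summand of the direct image of some $\cL\boxtimes A_1$ under the finite map $Z^\circ(\bL)\times\overline C\to\bL$. Here $\cL$ has rank one and order prime to $p$, so it extends to a local system over $R$. Let $\bP=\bL\bU$ be a parabolic subgroup and put
\[
X=\{(h\bP,g,z)\in\bG/\bP\times\bG\times Z^\circ(\bL)\mid h^{-1}gh\in z\overline C\bU\}.
\]
The projection $\pi:X\to\bG_R$ is proper. Up to shift, $\ind_\bL^\bG(A_0)$ is a summand of $\pi_*\mathcal F$, where locally on $\bG/\bP$ the scheme $X$ is a product $Z^\circ(\bL)\times X'$ and $\mathcal F=\cL\boxtimes\mathcal F'$.

A point of $X$ lies over $\Phi$ exactly when $zs$ is $W$-conjugate to $t$. The elements of $\bT(R)$ of order prime to $p$ reduce bijectively to those of $\bT(k)$, and likewise for $Z^\circ(\bL)$. So the solutions $z$ form finitely many disjoint sections of $Z^\circ(\bL)$ over $R$. Restriction of $\cL\boxtimes\mathcal F'$ to the fibre over such a section commutes with $\Psi$, by smooth base change. Proper base change for $\pi$ completes the proof.
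\end{proof}

\begin{lem}\label{lem:fibre}
The special fibre of the closure $Y$ of $\cO_{c,K}$ in $\bG_R$ is $\overline{\cO_c}$.
\end{lem}

\begin{proof}
The set $Y$ is the image of the proper Jacobson--Morozov map $\bG\times^\bP\bU_{\geqslant2}\to\bG$, which is defined over $R$. So $Y_k$ is irreducible, and it has dimension $\dim\cO_{c,K}=2N-2a_c=\dim\cO_c$. It remains to show $\cO_c\subseteq Y_k$.

Let $A_K$ be the summand of the Grothendieck--Springer sheaf labelled by $j_{W_\lambda}^W(\phi)$. Restricting to regular semisimple elements shows that $\Psi(A_K)$ is the summand with the same label on $\bG$. The restrictions of these two sheaves to the unipotent varieties have supports $\overline{\cO_{c,K}}$ and $\overline{\cO_c}$. Now apply Lemma~\ref{lem:basechange} with $s=t=1$.
\end{proof}

\begin{prop}\label{prop:tame}
If $A\in\widehat\bG_c$ has a tame lift then $A$ is bounded by $\cO_c$.
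\end{prop}

\begin{proof}
Let $A_K$ be a tame lift, normalised as in Lemma~\ref{lem:basechange}, and suppose $A_g\neq0$. We may assume that the semisimple part of $g$ lies in $\bT$. Lift it to $t\in\bT(R)$ of the same order. As $A$ is a summand of $\Psi(A_K)$, Lemma~\ref{lem:basechange} shows that $g$ is in the closure of the set of $h\in\Phi(K)$ with $(A_K)_h\neq0$.

Choose $m>0$ divisible by the order of $t$ and congruent to $1$ modulo the order of $g_\uni$. For $h$ as above, $h^m=h_\uni^m$ is conjugate to $h_\uni$, so it lies in $Y$ by Lemma~\ref{lem:char0}. The condition $h^m\in Y$ is closed. Hence $g_\uni=g^m\in Y_k=\overline{\cO_c}$.
\end{proof}

\section{Reduction to Simple Groups}\label{sec:red}

\begin{pa}\label{pa:red}
Let $F$ be a Steinberg endomorphism and $\bG_\simc$ the simply connected cover of $\bG_\der$. Then $\bG_\simc^F\cong\prod_i\bH_i^{F_i}$, where each $\bH_i$ is simple and simply connected and $F_i$ is a power of $F$. Let $\boxtimes_i\chi_i$ be a constituent of the pullback of $\chi\in\Irr(\bG^F)$. By \ref{pa:chars}, $\cO_\chi$ corresponds to the product of the $\cO_{\chi_i}$.

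The image of $\bG_\simc^F$ is normal in $\bG^F$ of index prime to $p$, so $\chi(1)_p=\prod_i\chi_i(1)_p$. If $F$ is a Frobenius endomorphism, it follows that $p\nmid n_\chi$ if and only if $p\nmid n_{\chi_i}$ for all $i$.
\end{pa}

\begin{lem}\label{lem:red}
Let $\chi\in\Irr(\bG^F)$.
\begin{enumerate}
\item Suppose $\chi$ is not bounded by $\cO_\chi$. Then for some $i$ and some choice of the $\chi_i$, an extension of $\chi_i$ to $(\bH_i')^{F_i}$ is not bounded by its unipotent support. Here $\bH_i'=(\bH_i\times\bT_i)/Z_i$, where $\bT_i\leqslant\bH_i$ is an $F_i$-stable maximal torus and $Z_i\leqslant Z(\bH_i)$ is an $F_i$-stable subgroup.
\item If $\chi$ satisfies (b) of Theorem~\ref{thm:main}, then so do the characters above each $\chi_i$ in a regular embedding of $\bH_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\chi(g)\neq0$ with $g_\uni\notin\overline{\cO_\chi}$, and let $G_0$ be the image of $\bG_\simc^F$. Some constituent $\psi$ of the restriction of $\chi$ to $G_0\langle g\rangle$ has $\psi(g)\neq0$. Its restriction to $G_0$ is irreducible, since otherwise $\psi$ would be induced from a proper normal subgroup containing $G_0$ and would vanish at $g$. Take $\boxtimes_i\chi_i$ to be the pullback of this restriction.

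The image of $g$ in $(\bH_i)_\ad^{F_i}$ defines a class in $Z(\bH_i)/(F_i-1)Z(\bH_i)$. Let $Z_i$ be the preimage of the subgroup generated by this class. Then the image of $(\bH_i')^{F_i}$ in $(\bH_i)_\ad^{F_i}$ is generated by the images of $\bH_i^{F_i}$ and $g$. So $\chi_i$ is invariant in $(\bH_i')^{F_i}$. This group is cyclic modulo the product of its centre and $\bH_i^{F_i}$, so $\chi_i$ has an extension $\chi_i'$.

Choose $g_i\in(\bH_i')^{F_i}$ with the same image as $g$ in $(\bH_i)_\ad$. The operators representing $g$ and $(g_i)_i$ implement the same automorphism of $\bG_\simc^F$ on an irreducible module, so they are proportional. Hence all $\chi_i'(g_i)$ are non-zero. For some $i$ we have $(g_i)_\uni\notin\overline{\cO_{\chi_i}}$.

(b) Sum the $\bG_\ad^F$-conjugates of the pullback of $\chi$. The result vanishes at unipotent elements outside $\overline{\cO_\chi}$. It is a positive multiple of the restriction of $\boxtimes_i\tilde\chi_i$, where $\tilde\chi_i$ lies above $\chi_i$. Evaluate it at elements with only one non-trivial component.
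\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
As $p$ is good, each $F_i$ is a Frobenius endomorphism. So by Lemma~\ref{lem:red}(a) we may assume that $F$ is one. By Theorem~\ref{thm:span}, $\chi$ is a linear combination of functions $\cX_A$ with $\cO_A=\cO_\chi$. Each such $A$ has a lift, which is tame because $p$ is good. Proposition~\ref{prop:tame} shows that $\chi$ is bounded by $\cO_\chi$. Two classes with the properties in the last sentence of the corollary lie in each other's closures, so they are equal.
\end{proof}

\section{Vanishing in Bad Characteristic}\label{sec:van}

\noindent\emph{From now on $\bG_\ad$ is simple and $p$ is bad for $\bG$.}

\begin{pa}\label{pa:tables}
We quote the following from the classification of character sheaves on exceptional groups with connected centre. See \cite[\S\S19--21, 23]{Lus85}, \cite[I, \S\S6--7; II, \S5]{Sho95} and \cite[\S3]{Lus15}; there is a summary of the unipotent case in \cite[\S3]{Het22}. Let $(\bL,su)$ be the cuspidal datum of $A$.
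\begin{enumerate}
\item In characteristic $0$ the image of $s$ in $\bL_\ad$ has the same order as $\theta_A$. The only exceptions are one cuspidal sheaf in each of the types $F_4$ and $E_8$, for which $s$ has order $2$ and $\theta_A=1$.
\item If $A$ has label $(y,\tau)$ then $\theta_A$ has the same order as $\tau(y)/\tau(1)$. The exceptions are the families of the characters of degree $512$ of $W(E_7)$ and $4096$ of $W(E_8)$. There $|\Gamma|=2$ and the four values of $\theta$ are $1,1,\pm i$. If $|\Gamma|\leqslant6$ then no value $\theta\neq1$ occurs twice in a family.
\item Suppose $\theta_A\neq1$ has $p$-power order. Then $s$ is central in $\bL$, and $A_0$ is a unipotent character sheaf up to a twist by a rank one local system. One of the following holds.
\begin{itemize}
\item $u$ is regular in $\bL$, and $(\bL,p)$ is $(B_2,2)$, $(D_4,2)$, $(E_6,3)$ or $(E_7,2)$.
\item $\bL=\bG$ has type $G_2$, $F_4$ or $E_8$. Then $\dim\fB_u$ is at most $0$, $1$ or $7$, while $a(A)$ is $1$, $4$ or $16$ respectively.
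\end{itemize}
\item In types $F_4$ and $E_8$, a cuspidal sheaf with $\theta_A=1$ and label $(y,\tau)$, with $y$ of odd order, has $y=1$ and is supported on $\cO_A$.
\end{enumerate}
Part (b) passes from the unipotent series to the others as follows. The Weyl group of $\bL$ is a minimal parabolic subgroup containing some $w$ such that $A$ occurs in $[K_w^\lambda]$. The same rule, with the same multiplicities up to sign, finds the Harish-Chandra series of the unipotent character with the same label for $W_\lambda$.
\end{pa}

\begin{prop}\label{prop:conn}
Assume $\bG$ and $\bG_K$ have connected centres. If $p\nmid n_\chi$ then $\chi$ is bounded by $\cO_\chi$.
\end{prop}

\begin{proof}
Let $\chi$ have label $(x,\sigma)$. It suffices to show that each $A$ with $\langle\chi,\cX_A\rangle\neq0$ is bounded by $\cO_A$. Let $(y,\tau)$ be the label of $A$ and let $A_K$ be a lift.

If $\bG$ is classical then $p=2$ and $n_\chi=|\Gamma|$, so $\Gamma=1$. The family on $\bG_K$ then has a single member, which is induced from a torus and is therefore tame.

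Let $\bG$ be exceptional. The hypothesis says that $\sigma$ has $p$-defect zero, so it vanishes on the $p$-singular elements of $C_\Gamma(x)$. By \eqref{eq:fourier}, $y$ has order prime to $p$. By \ref{pa:tables}(b) so does $\theta_A=\theta_{A_K}$; note that $p\neq2$ if the family is one of the exceptions there. By \ref{pa:tables}(a), either $A_K$ is tame and Proposition~\ref{prop:tame} applies, or $p=2$ and $A_K$ is one of the two exceptional cuspidal sheaves. In the latter case $\Psi(A_K)$ is supported on elements that are unipotent modulo the centre. So $A$ is cuspidal and \ref{pa:tables}(d) applies.
\end{proof}

\begin{prop}\label{prop:sc}
Assume $\bG$ is simply connected, of type $E_6$ with $p=2$ or of type $E_7$ with $p=3$. If $p\nmid n_\chi$ then $\chi$ is bounded by $\cO_\chi$.
\end{prop}

\begin{proof}
Put $Z=Z(\bG)$ and $m=|Z|$, so that $mp=6$, and let $r$ be the rank. Let $\tilde\chi$ lie above $\chi$ in $\widetilde\bG=(\bG\times\bT)/Z$. It is bounded by $\cO_\chi$ by Proposition~\ref{prop:conn}. We may assume that $\cO_\chi$ is not regular and that $\tilde\chi$ restricts reducibly. Then $F$ acts trivially on $Z$, and the restriction is the sum of the $m$ distinct diagonal conjugates of $\chi$.

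Write $\chi=\sum_{\omega\in\Irr(Z)}\chi_\omega$ as a sum of eigenvectors for the diagonal automorphisms. Each has squared norm $1/m$, and $\chi_1=m^{-1}\tilde\chi|_{\bG^F}$ is bounded by $\cO_\chi$. By Theorem~\ref{thm:span}, the other $\chi_\omega$ are combinations of functions $\cX_A$ where $\cO_A=\cO_\chi$ and $Z$ acts non-trivially on $A$.

Fix such an $A$, and let $\bL$ be the Levi subgroup in the cuspidal datum of a lift. Its centre is disconnected. A proper Levi subgroup with disconnected centre has type $A$ in $E_6$ and classical type in $E_7$. So $p$ is good for it, and Proposition~\ref{prop:tame} bounds $A$ if $\bL$ is proper.

Otherwise the lift is cuspidal. Then $A$ is supported on finitely many classes, so it is cuspidal too. By \cite[\S20]{Lus85}, in these characteristics a cuspidal sheaf with non-trivial central character is supported on $z\cO$ with $z\in Z$. Here $\cO$ is either the regular class or the class $\cO_A$, which is $E_6(a_3)$ or $E_7(a_5)$. It remains to show that $\langle\chi,\cX_A\rangle=0$ when $\cO$ is regular.

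The component group of a regular unipotent element is $Z\times\mathbb{Z}/p$. So $\cO^F$ splits into six classes, with representatives $u_x$ indexed by this group and with centralisers of order $6q^r$. The diagonal automorphisms translate $x$ by $Z$. Up to a scalar of modulus $1$, $\cX_A$ is the function $f$ supported on $z\cO^F$ with $f(zu_x)=q^{r/2}\mu(x)$, for a linear character $\mu$. Put
\[
S=\langle\chi,f\rangle=\frac{1}{mp\,q^{r/2}}\sum_x\chi(zu_x)\overline{\mu(x)},\qquad \eta=\Bigl|\frac{mS}{1-\zeta}\Bigr|^2,
\]
where $\zeta$ is a primitive $m$th root of unity.

Since $\tilde\chi(zu_x)=0$, the values $\chi(zu_x)$ sum to zero over each coset of $Z$. So the sum in $S$ is divisible by $1-\zeta$, and $\eta$ is integral away from $p$. By Proposition~\ref{prop:int} it is also integral above $p$. Thus $\eta$ is an algebraic integer.

The $m$ translates of $f$ by $Z$ are orthonormal and lie in one eigenspace for the diagonal automorphisms. Their inner products with $\chi$ have the same modulus. Hence $m|S|^2\leqslant1/m$, which gives $0\leqslant\eta\leqslant|1-\zeta|^{-2}<1$. The same estimate applies to the Galois conjugates of $\chi$ and $\mu$, and so to all conjugates of $\eta$. As in Burnside's classical argument, this forces $\eta=0$.
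\end{proof}

\section{Non-Vanishing in Bad Characteristic}\label{sec:nonvan}

\noindent\emph{In this section we also assume that $Z(\bG)$ is connected.}

\begin{pa}\label{pa:springer}
We recall the generalised Springer correspondence \cite[\S\S6--9]{Lus84b}. Let $A_0$ be a cuspidal unipotent character sheaf on $\bL$ supported on $Z(\bL)\cO_0$, with $\cO_0$ unipotent, and put $\cW=N_\bG(\bL)/\bL$. The summands $A_E$ of $\ind_\bL^\bG(A_0)$ are indexed by $E\in\Irr(\cW)$. The restriction of $A_E$ to the unipotent variety is a shifted simple perverse sheaf $I_E$, whose support we denote by $\overline{\cO_E}$. Distinct triples $(\bL,A_0,E)$, up to conjugacy, give distinct $I_E$. Put $d(E)=\dim\fB_u$ for $u\in\cO_E$.

A Levi subgroup $\bM\supseteq\bL$ gives a parabolic subgroup $\cW_\bM\leqslant\cW$. For $E'\in\Irr(\cW_\bM)$ we compute $\cO_{E'}$ and $d(E')$ in $\bM$.
\begin{enumerate}
\item If $E$ occurs in $\Ind E'$ then $\cO_{E'}\subseteq\overline{\cO_E}$ and $d(E)\geqslant d(E')$. Equality holds for some such $E$.
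\item The sign character gives the class containing $\cO_0$, and the trivial character gives the class induced from $\cO_0$. So if $\cO_0$ is regular and $E$ has a non-zero $\cW_\bM$-fixed vector, then $\overline{\cO_E}$ contains the regular unipotent elements of $\bM$.
\item The sheaf $A_E$ is in the same family as the unipotent character of the split group with Harish-Chandra label $(\bL,E)$ \cite[\S3]{Lus15}, \cite{Sho09}.
\item In the series $\lambda$, the sheaves whose cuspidal datum is a twist of $(\bL,A_0)$ are indexed by $E'\in\Irr(\cW_\lambda)$, where $\cW_\lambda$ is the relative Weyl group formed in $W_\lambda$. Such a sheaf restricts on the unipotent variety to $\bigoplus_E I_E^{\oplus\langle E,\Ind E'\rangle}$ \cite[\S2]{Lus86}. Sheaves with other cuspidal data do not involve these $I_E$.
\item If $W_\lambda$ is the Weyl group of a Levi subgroup $\bM$, then $\lambda$ extends to a local system $\cL$ on $\bM$. The map $A'\mapsto\ind_\bM^\bG(A'\otimes\cL)$ is a bijection, compatible with families, from the unipotent character sheaves of $\bM$ to the series $\lambda$ \cite[\S17]{Lus85}.
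\end{enumerate}
\end{pa}

\begin{lem}\label{lem:crit}
Consider the modules $\Ind E'$ of \ref{pa:springer}(d) for those sheaves $A$ with $\langle\chi,\cX_A\rangle\neq0$. Suppose some $E$ with $\cO_E\not\subseteq\overline{\cO_\chi}$ occurs exactly once in their direct sum. Then $\chi(v)\neq0$ for some unipotent $v\notin\overline{\cO_\chi}$.
\end{lem}

\begin{proof}
The characteristic functions of the $F$-stable simple equivariant perverse sheaves on the unipotent variety form a basis of the unipotently supported class functions. By triangularity, those supported in $\overline{\cO_\chi}$ span the functions supported there. The map $F$ acts trivially on $\Irr(\cW)$, so $I_E$ is $F$-stable. Its coefficient in the restriction of $\chi$ is a non-zero multiple of the trace of Frobenius on a one-dimensional multiplicity space. So the coefficient is non-zero.
\end{proof}

\subsection*{Classical Groups}

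\begin{prop}\label{prop:classical}
If $\bG$ is classical and $p\mid n_\chi$ then (b) of Theorem~\ref{thm:main} fails.
\end{prop}

\begin{proof}
Here $p=2$. Using bijective isogenies and discarding a central torus, we may assume that $\bG$ is $\mathrm{Sp}_{2n}$ or $\mathrm{SO}_{2n}$. As $\lambda$ has odd order, $W_\lambda$ is the Weyl group of a Levi subgroup $\bM=\bG'\times\prod_i\mathrm{GL}_{n_i}$, with $\bG'$ of the same type as $\bG$. The family of $\chi$ is given by a family of symbols for $\bG'$ with more than one member, and by partitions $\nu^{(i)}$ of $n_i$. Put $\nu=\sum_i\nu^{(i)}$. Since $\Gamma$ is abelian, $\langle\chi,\cX_A\rangle\neq0$ for every $A$ in the family.

Let $(\alpha^\circ,\beta^\circ)$ be the bipartition of the special symbol, with $\alpha^\circ$ read from a row containing the largest entry (the longer row in type $C$). In characteristic $0$ the Jordan blocks of the corresponding class of $\bG'$ have size at most $2\alpha_1^\circ+1$ in type $C$ and at most $2\alpha^\circ_1$ in type $D$ \cite[\S13.3]{Car85}. The class $\cO_{c,K}$ is induced from the product of this class and the classes of type $\nu^{(i)}$. Its Jordan blocks therefore have size at most
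\begin{equation}\label{eq:jordan}
2\alpha_1^\circ+2\nu_1+1.
\end{equation}
By Lemma~\ref{lem:fibre} the same bound holds on $\overline{\cO_\chi}$.

Take $\bL$ of type $C_2$ or $D_4$ respectively. Its cuspidal unipotent sheaf has $\cO_0$ regular, see \cite[\S4]{Gec19}. Its series consists of the symbols of defect $3$ or $4$. Such a symbol gives a bipartition $(\alpha,\beta)$, with $\alpha$ read from the longer row.

The symbols in our family have at least three, respectively four, entries occurring only once. So the family contains a symbol of this defect whose longer row contains the largest entry. That row has one, respectively two, more entries than the row of $\alpha^\circ$. Among the members of this defect choose $(\alpha,\beta)$ lexicographically largest, comparing $\alpha$ first. Then $\alpha_1=\alpha_1^\circ-1$ in type $C$ and $\alpha_1=\alpha_1^\circ-2$ in type $D$.

By the Littlewood--Richardson rule, the lexicographically largest constituent of the module induced from $(\alpha',\beta')\boxtimes\nu^{(1)}\boxtimes\nu^{(2)}\boxtimes\cdots$ is $(\alpha'+\nu,\beta')$, and it has multiplicity one. So $E=(\alpha+\nu,\beta)$ occurs exactly once in the direct sum of Lemma~\ref{lem:crit}.

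The module $E$ has a vector fixed by the parabolic subgroup of type $B_{\alpha_1+\nu_1}$. By \ref{pa:springer}(b), $\overline{\cO_E}$ contains a regular unipotent element of $\mathrm{Sp}_{2l}$ with $l=\alpha_1+\nu_1+2$, respectively of $\mathrm{SO}_{2l}$ with $l=\alpha_1+\nu_1+4$. In characteristic $2$ its largest Jordan block has size $2l$, respectively $2l-2$. In both cases this equals $2\alpha_1^\circ+2\nu_1+2$, which exceeds \eqref{eq:jordan}. Now apply Lemma~\ref{lem:crit}.
\end{proof}

\subsection*{Exceptional Groups}

\begin{lem}\label{lem:wild}
If $\bG$ is exceptional and $p\mid n_\chi$, then $\langle\chi,\cX_A\rangle\neq0$ for some $A$ such that $\theta_A\neq1$ has $p$-power order.
\end{lem}

\begin{proof}
For the exceptions in \ref{pa:tables}(b) we have $p=2$ and all Fourier coefficients are non-zero, so the claim is clear. Otherwise let $(x,\sigma)$ be the label of $\chi$. We first find a $p$-element $y\in C_\Gamma(x)$ such that $\sigma(y)\neq0$ and $xy$ is not conjugate to $x$.

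If the $p$-part $x_p$ of $x$ is non-trivial, take $y=x_p^{-1}$, which is central in $C_\Gamma(x)$. If $x_p=1$, take any $p$-element $y\neq1$ with $\sigma(y)\neq0$. One exists, since otherwise $|C_\Gamma(x)|_p$ would divide $\sigma(1)$. In both cases $x$ and $xy$ have different orders.

For $h\in C_\Gamma(y)$ put $f(h)=\sum_\tau\{(x,\sigma),(y,\tau)\}\tau(h)$. By \eqref{eq:fourier} and column orthogonality, $f(x)=\sigma(y)\neq0$ and $f(xy)=0$. So some $\tau$ with non-zero coefficient has $\tau(y)\neq\tau(1)$. By \ref{pa:tables}(b) the sheaf labelled $(y,\tau)$ is as required.
\end{proof}

\begin{pa}\label{pa:F4}
Let $p=2$, let $\bL$ have type $D_4$, and let $\bG$ have type $E_7$ or $E_8$. Then $\cW$ has type $C_3$ or $F_4$. It has two classes of reflections, coming from Levi subgroups of types $D_5$ and $D_4A_1$. Let $\varepsilon$ be the non-trivial linear character that is trivial on the first class. For $E_8$, let $\kappa$ be the two-dimensional irreducible character trivial on that class, and let $V$ be the reflection representation. We claim that, for $E_8$:
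\begin{enumerate}
\item $d(\kappa)=1$,
\item $\overline{\cO_\varepsilon}$ and $\overline{\cO_{V\otimes\varepsilon}}$ contain the class $E_7(a_1)$, for which $\dim\fB_u=6$.
\end{enumerate}

By \ref{pa:springer}(b), the sign characters for $D_4A_1$, $D_5$ and $D_4A_2$ have $d=1,2,3$ respectively. By \ref{pa:springer}(a), inducing from $D_4A_1$ gives a non-trivial $E$ with $d(E)=1$. It cannot contain the sign character for $D_5$, so it is trivial on the first class of reflections. In $E_7$ this forces $E=\varepsilon$, so $\cO_\varepsilon$ is the subregular class. In $E_8$ it leaves $\varepsilon$ and $\kappa$, and $\varepsilon$ is excluded because it contains the sign character for $D_4A_2$. This proves (a). For (b), both modules contain $\varepsilon$ on restriction to the parabolic subgroup belonging to $E_7$.
\end{pa}

\begin{lem}\label{lem:table}
Let $\bG$ be exceptional and let $A_E$ be a unipotent character sheaf such that $\theta_{A_E}\neq1$ has $p$-power order. Then $\cO_E\not\subseteq\overline{\cO_{A_E}}$.
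\end{lem}

\begin{proof}
If $\bL=\bG$ this follows from \ref{pa:tables}(c). Otherwise $\cO_0$ is regular. An entry $a\mapsto\bM\,(D)$ below means that each $E$ with $a(A_E)=a$ has a non-zero $\cW_\bM$-fixed vector, and that $\dim\fB_u=D$ in $\bG$ for $u$ regular unipotent in $\bM$. The $a$-invariants are read from \cite[\S13.9]{Car85} using \ref{pa:springer}(c), and the values $D$ from \cite[Chapter 22]{LS12}. In the last case $\kappa$, $\varepsilon$ and $V\otimes\varepsilon$ are left out.
\[
\begin{array}{cc|l}
\bG&\bL&\\\hline
F_4&B_2&1\mapsto F_4\,(0);\quad 4\mapsto B_3\text{ or }C_3\,(3);\quad 13\mapsto B_2\,(8)\\
E_6&D_4&3\mapsto E_6\,(0);\quad 7,15\mapsto D_4\,(6)\\
E_7&E_6&7,16\mapsto E_6\,(3)\\
E_7&D_4&3\mapsto E_7\,(0);\quad 4,7,8\mapsto E_6\,(3);\\
&&10,13,15,16\mapsto D_5\,(7);\quad 25,30\mapsto D_4\,(15)\\
E_8&E_7&11,26\mapsto E_7\,(4)\\
E_8&E_6&7,8\mapsto E_7\,(4);\quad 16,32,37\mapsto E_6\,(12)\\
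E_8&D_4&3\mapsto E_8\,(0);\quad 7,8,10\mapsto E_7\,(4);\quad 12,15\mapsto D_7\,(7);\\
&&13,16\mapsto E_6\text{ or }D_6\,(12);\\
&&21,24,25,28,30,32,37\mapsto D_5\,(20);\quad 42,52,63\mapsto D_4\,(36)
\end{array}
\]
In each entry \ref{pa:springer}(b) gives $d(E)\leqslant D<a(A_E)$, so $\dim\cO_E>\dim\cO_{A_E}$.

The three remaining modules $\kappa$, $\varepsilon$ and $V\otimes\varepsilon$ have $a=4,6,10$. For the first and third, \ref{pa:F4} again gives $d(E)<a(A_E)$. For $\varepsilon$ the unipotent support is the class $E_8(a_5)$. It has the same dimension as $E_7(a_1)$, so its closure does not contain that class.
\end{proof}

\begin{prop}\label{prop:exceptional}
If $\bG$ is exceptional and $p\mid n_\chi$ then (b) of Theorem~\ref{thm:main} fails.
\end{prop}

\begin{proof}
Take $A$ as in Lemma~\ref{lem:wild}. By \ref{pa:tables}(c) it is one of the sheaves in \ref{pa:springer}(d), say with index $E'$. If $W_\lambda=W$ then Lemmas~\ref{lem:crit} and~\ref{lem:table} apply with $E=E'$.

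Otherwise $|\Gamma|\leqslant6$. By \ref{pa:tables}(b), $A$ is then the only member of its family with its cuspidal datum. So it suffices to find a constituent $E$ of $\Ind E'$ of multiplicity one with $\cO_E\not\subseteq\overline{\cO_\chi}$. Since $p$ divides $|\Gamma|$ but not the order of $\lambda$, the extended Dynkin diagrams leave three cases.

\emph{Case 1: $W_\lambda$ is the Weyl group of a proper Levi subgroup $\bM$.} Give $\cW$ the parameters of the Hecke algebra of the corresponding Harish-Chandra series. Apart from type $A$, these are $(3,3)$ in type $B_2$, $(1,9)$ in type $G_2$, and $1$ and $4$ in types $C_3$ and $F_4$. In type $C_3$ the $A_2$-subdiagram has parameter $4$. For these parameters, every irreducible character of a proper parabolic subgroup is constructible, and every constructible character of $\cW$ is multiplicity free \cite[Chapter 22]{Lus03}.

So any constituent $E$ of the truncated induction of $E'$ occurs once in $\Ind E'$. The sheaf $A_E$ lies in the family of $W$ obtained from $c$ by truncated induction \cite[Chapter 8]{Lus84a}. The special character of that family is $j_{W_\lambda}^W(\phi)$. Hence $\cO_{A_E}=\cO_\chi$, and Lemma~\ref{lem:table} applies.

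\smallskip
In the other two cases we find $E$ with $d(E)<a(A)$. To bound $a(A)$ from below, let $\bM\supseteq\bL$ be a Levi subgroup whose Weyl group lies in $W_\lambda$, and suppose $E'$ contains the sign character of $\cW_\bM$. Then $A$ occurs in the induction of a twist of the sheaf $A_{\mathrm{sgn}}$ on $\bM$. Induction does not decrease $a$-invariants, so $a(A)\geqslant a(A_{\mathrm{sgn}})$.

\emph{Case 2: $\bG=E_8$, $p=3$, and $W_\lambda$ has type $E_7A_1$.} Here $\bL=E_6$ and $\cW_\lambda$ has type $A_1\times A_1$ in $W(G_2)$. The module $\Ind E'$ is multiplicity free, and it contains a linear character $E$ extending $E'$. If $E'$ is trivial on $\cW_{E_7}$ then $d(E)\leqslant4<7\leqslant a(A)$. Otherwise $d(E)\leqslant12<16\leqslant a(A)$.

\emph{Case 3: $\bG=E_8$, $p=2$, and $W_\lambda$ has type $E_6A_2$.} Here $\bL=D_4$ and $\cW_\lambda=\cW_{E_6}\times\fS_3$. The characters $1,\kappa,\varepsilon$ of \ref{pa:F4} are trivial on the first factor and restrict to the three irreducible characters of the second. The module $V$ restricts to the sum $V_1\oplus V_2$ of the reflection representations of the two factors.

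Write $E'=\Lambda^iV_1\boxtimes\rho$ with $0\leqslant i\leqslant2$ and $\rho\in\{1,\kappa,\varepsilon\}$. The irreducible $\cW$-module $\Lambda^iV\otimes\rho$ contains $E'$ exactly once, and $V\otimes\kappa$ contains $1\boxtimes\varepsilon$ exactly once. We choose $E$ as follows.
\[
\begin{array}{l|c|c|c}
E'&E&d(E)\leqslant&a(A)\geqslant\\\hline
i=0,\ \rho\neq\varepsilon&\rho&1&3\\
i=0,\ \rho=\varepsilon&V\otimes\kappa&4&6\\
i=1&V\otimes\rho&6&7\\
i=2&\Lambda^2V\otimes\rho&12&15
\end{array}
\]
The bounds on $a(A)$ come from $\bM=D_4$, $D_4A_2$, $D_5$ and $E_6$ respectively. The bounds on $d(E)$ follow from \ref{pa:F4} and \ref{pa:springer}(b), because $V$ and $V\otimes\kappa$ have $\cW_{E_7}$-fixed vectors and $\Lambda^2V\otimes\rho$ has a $\cW_{E_6}$-fixed vector.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We return to an arbitrary $\bG$. Clearly (a) implies (b).

To prove that (b) implies (c) we may assume, by \ref{pa:red} and Lemma~\ref{lem:red}(b), that $Z(\bG)$ is connected and $\bG_\ad$ is simple. If $p\mid n_\chi$ then $p$ is bad, and (b) fails by Propositions~\ref{prop:classical} and~\ref{prop:exceptional}.

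To prove that (c) implies (a) we may assume, by Lemma~\ref{lem:red}(a), that $\bG=(\bH\times\bT)/Z'$ with $\bH$ simple and simply connected and $Z'\leqslant Z(\bH)$. If $p$ is good we apply Corollary~\ref{cor:conj}, so let $p$ be bad. If $Z(\bH)=1$ then $\bH\to\bH_\ad$ is bijective, and we apply Proposition~\ref{prop:conn} to $\bH_\ad$. Otherwise $(\bH,p)$ is $(E_6,2)$ or $(E_7,3)$, and $Z(\bH)$ has prime order. Then Proposition~\ref{prop:conn} applies if $Z'=Z(\bH)$, and Proposition~\ref{prop:sc} applies if $Z'=1$.
\end{proof}

\end{document}
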